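\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mprob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\thetastar}{\theta^*}
\newcommand{\sigmastar}{\sigma^*}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\scriptF}{\mathcal{F}}
\newcommand{\scriptE}{\mathcal{E}}
\newcommand{\scriptJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\bf{\LARGE{The price of adaptation in multivariate location estimation}}}

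\vspace*{.2in}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study estimation of the center of an unknown symmetric log-concave density on $\real^d$, with error measured by the squared Hellinger distance between the true and estimated translates. For $d=1$, recent work shows that the rate $1/n$ available when the density is known can be attained without knowing it. We show that this fails for every $d \ge 2$, and that the optimal adaptive rate is $n^{-(d+3)/(2d+2)}$, with upper and lower bounds that match up to constants. For each individual density, our estimator loses at most the square root of the expected number of extreme points of the sample, up to logarithmic factors, and this dependence is also optimal. The estimator is a multivariate trimmed midrange whose trimming level is calibrated by Lepski's method.
\end{abstract}

\section{Introduction}

A classical result in statistics states that the center of a symmetric distribution can be estimated as well when the shape of the distribution is unknown as when it is known~\cite{Ste56, Sto75, Bic82}. This statement is asymptotic, and concerns the rate $n^{-1/2}$. It does not describe densities with sharp edges, such as the uniform density, for which much faster rates are possible.

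A recent line of work develops a finite-sample theory that covers such densities~\cite{KaoEtal23, ComVal25, ComSch26, WanGao26}. The benchmark is Le Cam's two-point bound: translates of the density at squared Hellinger distance of order $1/n$ cannot be reliably distinguished, even if the density is known. Compton and Valiant~\cite{ComVal25} showed that a single estimator attains this benchmark up to logarithmic factors for all symmetric log-concave densities on the line. Wang and Gao~\cite{WanGao26} removed the logarithmic factors, so adaptation over this class costs only a constant.

However, all of these results concern scalar noise. To our knowledge, it has remained open whether the two-point benchmark can be attained adaptively for symmetric log-concave densities on $\real^d$ and, if it cannot, what should replace it. The one-dimensional methods rely on order statistics or on counts in intervals. Applying them to projections of the data loses information, since projection smooths out the edges of a density.

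In this paper, we answer both questions in every fixed dimension $d \ge 2$. The benchmark cannot be attained, and the optimal adaptive rate in squared Hellinger distance is exactly of order
\begin{equation*}
n^{-\frac{d+3}{2d+2}} = n^{-\frac12 - \frac{1}{d+1}}.
\end{equation*}
We also identify the source of the loss. If $V$ is the expected number of vertices of the convex hull of the sample, our estimator has error at most $\sqrt{V}/n$, up to logarithmic factors, and no estimator improves on this uniformly over the densities with a given bound on $V$. On the line, $V = 2$, which accounts for the special status of that case.

Our approach follows the scale calibration idea of Loh~\cite{Loh18}. That paper considers penalized Huber regression, and proves an explicit error bound that holds whenever the Huber parameter exceeds the unknown scale of the noise. Lepski's method then turns this one-sided guarantee into an adaptive estimator, without estimating the scale. We use the same strategy to avoid estimating the shape of the density. The role of the Huber parameter is played by the number of observations allowed to fall outside a sliding convex window, and the role of the scale is played by the expected number that fall outside when the window is correctly centered.

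\textbf{Related work:} Gupta et al.~\cite{GupEtal23} give finite-sample guarantees for symmetric location estimation on the line in terms of a smoothed Fisher information. Compton and Schramm~\cite{ComSch26} extend the Hellinger benchmark to linear regression, where the parameter is multivariate but the noise is still scalar. Our basic estimator is a multivariate counterpart of the mid-summaries used by Wang and Gao~\cite{WanGao26}, and counting observations in a sliding window goes back to Chernoff~\cite{Che64}.

The exponent $\frac{d+3}{2d+2}$ is known from a different problem, that of estimating the volume of a convex body from uniform samples~\cite{Gay97, BalRei16}. The estimators in that literature use the fact that the density is constant on its support. In our problem, the density need not have an edge at all, or may have edges whose sharpness varies with location and direction, and the loss function changes accordingly.

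\textbf{Notation:} We write $\|\cdot\|_2$ for the Euclidean norm, $\Ball$ for its closed unit ball, and $\vol$ for Lebesgue measure. A convex body is a compact convex set with nonempty interior, and it is symmetric if it equals its reflection through the origin. For a symmetric convex body $T$, we write $\|\cdot\|_T$ for the norm with unit ball $T$. The symbols $c, C, C_1, n_0$, etc., denote positive constants that depend only on $d$, and whose values may change between occurrences. We write $a \precsim b$ if $a \le Cb$.

\section{Background and problem setup}

We first define the model and the loss function, and then review what existing results imply for them.

\subsection{Model and assumptions}

Fix $d \ge 2$, and let $\scriptF_d$ be the class of upper semicontinuous log-concave densities on $\real^d$ satisfying $f(x) = f(-x)$. We observe
\begin{equation}
\label{EqnModel}
x_i = \thetastar + \epsilon_i, \qquad 1 \le i \le 2n,
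\end{equation}
where the $\epsilon_i$'s are i.i.d.\ with density $f$, and both $\thetastar \in \real^d$ and $f \in \scriptF_d$ are unknown. The sample size is written as $2n$ because we will split the sample in half. We write $\epsilon$ for an independent draw from $f$.

The loss of an estimate $\thetahat$ is $h_f^2(\thetahat - \thetastar)$, where
\begin{equation*}
h_f^2(t) := \frac12 \int \left(\sqrt{f(x+t)} - \sqrt{f(x)}\right)^2 dx.
\end{equation*}
This loss is invariant under affine changes of coordinates. For any norm, a bound $h_f^2(\thetahat - \thetastar) \le u$ implies that $\|\thetahat - \thetastar\| \le \omega_f(u)$, where
\begin{equation*}
\omega_f(u) := \sup\left\{\|t\|: h_f^2(t) \le u\right\}
\end{equation*}
is the Hellinger modulus of continuity~\cite{DonLiu91}. The two-point method shows that no estimator has loss of smaller order than $1/n$, even when $f$ is known.

\subsection{Previous work}

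When $f$ is known, the rate $1/n$ is attainable. Indeed, the function $-\log(1-h_f^2)$ is even and convex by Pr\'ekopa's theorem~\cite{Pre73}, so a volume argument shows that the location family has local metric dimension $O(d)$. The Le Cam--Birg\'e construction~\cite{Bir83} therefore applies, after localizing with the sample mean. We use this fact only to interpret our results.

When $f$ is unknown and $d = 1$, the estimator of Compton and Valiant~\cite{ComVal25} has error at most $\omega_f(C \log^3 (n)/n)$ with constant probability, and that of Wang and Gao~\cite{WanGao26} attains the two-point rate up to constants. Compton and Valiant also show that the benchmark is out of reach for general symmetric unimodal densities on the line. Their hard instances are not log-concave.

For $d \ge 2$, two bounds follow from standard results. The sample mean has loss $O(n^{-1/2})$, since $h_f^2(t)$ is at most a constant multiple of the Mahalanobis norm of $t$. Alternatively, one may fit a symmetric log-concave density and report its center. This inherits the rate of log-concave density estimation, which is $n^{-2/(d+1)}$ up to logarithmic factors~\cite{KimSam16, KurEtal19}. Both bounds turn out to be polynomially suboptimal for every $d \ge 2$. For example, they give the exponent $\frac23$ when $d=2$ and $\frac12$ when $d=3$, whereas the correct exponents are $\frac56$ and $\frac34$.

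\section{Adaptive trimming}

We use the second half of the sample to form the window
\begin{equation*}
W := \tfrac12 (\Khat - \Khat) = \left\{\tfrac12(x - x'): x, x' \in \Khat\right\}, \qquad \text{where } \Khat := \conv\{x_{n+1}, \dots, x_{2n}\}.
\end{equation*}
For $n > d$, this is almost surely a symmetric convex body, and it does not depend on $\thetastar$. We then slide the window over the first half of the sample. For a trimming parameter $\tau \in (0, n)$, define
\begin{equation*}
N(\theta) := \#\{i \le n: x_i - \theta \notin W\}, \qquad S_\tau := \{\theta \in \real^d: N(\theta) \le \tau\}.
\end{equation*}
The set $S_\tau$ is compact. If it has positive volume, let $\thetahat_\tau$ and $\Mhat_\tau$ be the mean and covariance matrix of the uniform distribution on $S_\tau$. For a confidence parameter $q \ge 1$, we form the ellipsoid
\begin{equation*}
\scriptE_\tau(q) := \left\{\theta: (\theta - \thetahat_\tau)^T \Mhat_\tau^{-1} (\theta - \thetahat_\tau) \le \frac{A^2 q}{\tau}\right\},
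\end{equation*}
where $A$ is the constant from Theorem~\ref{ThmFixed} below. If $S_\tau$ has volume zero, we set $\scriptE_\tau(q) = \emptyset$.

The corresponding population quantities are
\begin{equation*}
m(t) := \mprob(\epsilon - t \notin W \mid W), \qquad T_\tau := \left\{t: m(t) \le \frac{\tau}{n}\right\}, \qquad \sigmastar := n \cdot m(0).
\end{equation*}
The unknown scale $\sigmastar$ is the expected number of observations missed by a correctly centered window. The following theorem is proved in Appendix~\ref{AppThmFixed}:

\begin{theorem}
\label{ThmFixed}
There is a constant $A \ge 1$, depending only on $d$, with the following property. Suppose $f \in \scriptF_d$, $q \ge 1$, and $\max\{4\sigmastar, A^2 q\} \le \tau \le \frac n4$. Conditionally on $W$, we have
\begin{equation}
\label{EqnFixed}
\thetastar \in \scriptE_\tau(q) \subseteq \thetastar + 3A \sqrt{\frac{q}{\tau}} \cdot T_\tau,
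\end{equation}
with probability at least $1 - e^{-q}$.
\end{theorem}

As in Loh~\cite{Loh18}, the condition involving the unknown scale is one-sided: $\tau$ only needs to be large enough. For illustration, if $f$ is uniform on $\Ball$, then $T_\tau$ has diameter of order $\tau/n$. The error bound is then of order $\sqrt{\tau}/n$, so we would like to take $\tau$ as small as the theorem permits.

\subsection{Lepski's method}

For a Gaussian density, large values of $\tau$ are preferable instead. For the product of a Gaussian and a uniform density, different coordinates call for different values. Rather than selecting one of the estimates $\thetahat_\tau$, we therefore use the form of Lepski's method~\cite{Lep91} that intersects confidence regions, due to Goldenshluger and Nemirovski~\cite{GolNem97}.

Fix an error probability $\delta \in [\frac1n, \frac12]$. Let $J = \lfloor \log_2 (n/4) \rfloor$ and $\scriptJ = \{0, 1, \dots, J\}$. For $j \in \scriptJ$, set
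\begin{equation*}
\tau_j = 2^j, \qquad q_j = \log\left(\frac4\delta\right) + 2 \log\big(2 + |j - j_0|\big), \qquad \text{where } j_0 = \left\lceil \frac{d-1}{d+1} \log_2 n \right\rceil.
\end{equation*}
The $q_j$'s are chosen so that the union bound over the grid costs only a constant factor near $j_0$, which will turn out to be the least favorable scale. Define
\begin{equation}
\label{EqnLepJ}
j_* = \min\left\{j \in \scriptJ: \; \bigcap_{i=j}^J \scriptE_{\tau_i}(q_i) \neq \emptyset\right\}.
\end{equation}
Our estimator $\thetahat$ is the point of $\bigcap_{i=j_*}^J \scriptE_{\tau_i}(q_i)$ that minimizes the quadratic form defining $\scriptE_{\tau_J}(q_J)$. (If there is no such index, we output the sample mean.) The estimator is affine equivariant, and its only inputs are the data and $\delta$.

Theorem~\ref{ThmFixed} controls how much probability leaves the window when the density is shifted by large multiples of the estimation error. The next lemma, proved in Appendix~\ref{AppLemHellinger}, converts such information into a bound on the Hellinger distance:

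\begin{lemma}
\label{LemHellinger}
Let $f \in \scriptF_d$ and $L \ge 2$, and define $K = \{x: f(x) \ge e^{-L} f(0)\}$. Suppose $\Delta \in \real^d$ satisfies
\begin{equation}
\label{EqnExit}
\mprob(\epsilon + s\Delta \notin K) \le as + bs^2, \qquad \forall s \ge 1,
\end{equation}
where $a \ge 0$ and $b \ge \max\{a^2, e^{-L}\}$. Then $h_f^2(\Delta) \precsim a + L^{d+4} b$.
\end{lemma}

The linear term in inequality~\eqref{EqnExit} accounts for the edges of $f$, and the quadratic term accounts for its smooth part. No power of $L$ multiplies $a$ in the conclusion, which is what allows us to avoid logarithmic factors in the minimax rate. We obtain the following oracle inequality, proved in Appendix~\ref{AppThmLepski}:

\begin{theorem}
\label{ThmLepski}
Suppose $f \in \scriptF_d$, $n \ge n_0$, and $\delta \in [\frac1n, \frac12]$. With probability at least $1 - \frac\delta2$, we have
\begin{equation*}
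h_f^2(\thetahat - \thetastar) \precsim \frac{\sqrt{\tau_j q_j} + (\log n)^{d+5}}{n}, \qquad \forall j \in \scriptJ \text{ s.t. } \tau_j \ge 4\sigmastar.
\end{equation*}
\end{theorem}

\subsection{Bounds on the scale parameter}

It remains to bound $\sigmastar$. Let $V_n(f)$ be the expected number of vertices of the convex hull of $n+1$ independent draws from $f$. The following lemma, proved in Appendix~\ref{AppLemScale}, combines Efron's identity~\cite{Efr65} with an entropy argument of the type used for random polytopes by Brunel~\cite{Bru20}:

\begin{lemma}
\label{LemScale}
For every $f \in \scriptF_d$, we have $\E[\sigmastar] \le 2V_n(f)$. Furthermore, $\sigmastar \precsim n^{\frac{d-1}{d+1}}$, with probability at least $1 - \exp\big(-n^{\frac{d-1}{d+1}}\big)$.
\end{lemma}

This leads to our main upper bound, proved in Appendix~\ref{AppThmAdap}:

\begin{theorem}
\label{ThmAdap}
Suppose $f \in \scriptF_d$, $n \ge n_0$, and $\delta \in [\frac1n, \frac12]$. With probability at least $1-\delta$, we have
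\begin{align}
h_f^2(\thetahat - \thetastar) & \precsim \sqrt{\log(1/\delta)} \cdot n^{-\frac{d+3}{2d+2}}, \qquad \text{and} \label{EqnWorst} \\
h_f^2(\thetahat - \thetastar) & \precsim \frac1n \sqrt{\frac{V_n(f)}{\delta} \log\left(\frac{\log n}{\delta}\right)} + \frac{(\log n)^{d+5}}{n}. \label{EqnVertex}
\end{align}
\end{theorem}

\begin{example}
Suppose $\epsilon_i$ has independent coordinates after an unknown invertible linear transformation. Then $V_n(f) \precsim (\log n)^{d-1}$, by a result of Bentley et al.~\cite{BenEtal78}. For fixed $\delta$, inequality~\eqref{EqnVertex} shows that $\thetahat$ attains the two-point benchmark up to logarithmic factors, uniformly over all such $f \in \scriptF_d$. These densities include the Gaussians and the uniform densities on parallelepipeds.
\end{example}

\subsection{Practical considerations}

For fixed $d$, the estimator can be computed using polynomially many real arithmetic operations and a convex program. The window is a polytope with at most $n^2$ vertices, and hence has polynomially many facets. Each set $S_\tau$ is a union of cells in the arrangement of the facet hyperplanes of the sets $x_i - W$, so its moments can be obtained by triangulation. The rule~\eqref{EqnLepJ} involves $O(\log n)$ convex quadratic constraints in $\real^d$. The degree of the polynomial grows with $d$, and we have not tried to optimize either the running time or the constant $A$.

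\section{Optimality}

We now show that the polynomial factors in Theorem~\ref{ThmAdap} cannot be avoided, even for uniform densities on polytopes that are nearly round.

\begin{theorem}
\label{ThmLower}
Suppose $2^{d-1} \le v \le n^{\frac{d-1}{d+1}}$. For any estimator $\widetilde\theta$ in the model~\eqref{EqnModel}, there exist $\thetastar \in \real^d$ and a symmetric polytope $Q$, with $\Ball \subseteq Q \subseteq 2\Ball$, such that the uniform density $f$ on $Q$ satisfies $V_n(f) \precsim v (\log n)^{d-1}$, and
\begin{equation*}
\mprob\left(\|\widetilde\theta - \thetastar\|_2 \ge \frac{c\sqrt v}{n} \quad \text{and} \quad h_f^2(\widetilde\theta - \thetastar) \ge \frac{c\sqrt v}{n}\right) \ge \frac13.
\end{equation*}
\end{theorem}

The proof is contained in Appendix~\ref{AppThmLower}. Any fixed portion of the boundary that is transverse to a shift would reveal that shift at rate $1/n$, so we place a prior on the positions of all the facets of $Q$. We weight the prior by a power of the volume, which cancels the normalizing constant of the likelihood and makes the marginal density of the data explicit.

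For a class $\scriptF \subseteq \scriptF_d$, let $R_{n,\delta}(\scriptF)$ be the infimum of the values $u$ for which some estimator satisfies $\mprob(h_f^2(\widetilde\theta - \thetastar) > u) \le \delta$ for all $\thetastar \in \real^d$ and $f \in \scriptF$. Theorems~\ref{ThmAdap} and~\ref{ThmLower} immediately give the following result:

\begin{corollary}
\label{CorMinimax}
Suppose $d \ge 2$, $\delta \in (0, \frac13)$, and $n \ge \max\{n_0, \frac1\delta\}$. Then
\begin{equation*}
c \cdot n^{-\frac{d+3}{2d+2}} \le R_{n,\delta}(\scriptF_d) \le C \sqrt{\log(1/\delta)} \cdot n^{-\frac{d+3}{2d+2}}.
\end{equation*}
Furthermore, for fixed $\delta$ and $C (\log n)^{d-1} \le V \le n^{\frac{d-1}{d+1}}$, the risk $R_{n,\delta}(\{f \in \scriptF_d: V_n(f) \le V\})$ equals $\frac{\sqrt V}{n}$, up to a factor that is polylogarithmic in $n$.
\end{corollary}

\begin{remark}
Compton and Valiant~\cite{ComVal25} regard the two-point rate as nearly attained if the error is at most $\operatorname{polylog}(n) \cdot \omega_f(\operatorname{polylog}(n)/n)$. For the densities in Theorem~\ref{ThmLower}, the Euclidean modulus satisfies $\omega_f(u) \precsim u$ for small $u$, by inequality~\eqref{EqnUnifHell} below. Thus, for $d \ge 2$, every estimator misses this weaker target by a polynomial factor on some symmetric log-concave density.
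\end{remark}

\section{Discussion}

We have shown that adaptation to an unknown symmetric log-concave density is free only in one dimension. In dimension $d \ge 2$, the loss is larger by a factor of order $n^{\frac{d-1}{2d+2}}$ in the worst case. Equivalently, the optimal rate is the geometric mean of the parametric rate $1/n$ and the density estimation rate $n^{-2/(d+1)}$, although our procedure never estimates the density.

Our results have several limitations. The dimension is fixed, and we do not track the dependence of the constants on $d$. The bound in terms of $V_n(f)$ is sharp only up to logarithmic factors, so we do not know whether adaptation costs just a constant over, for example, linear images of product densities. We also have not shown that the factor $\sqrt{\log(1/\delta)}$ in Corollary~\ref{CorMinimax} is necessary.

Finally, the one-dimensional theory covers mixtures of symmetric log-concave densities with a common center~\cite{ComVal25}. A mixture can have edges in the interior of its support, which the convex hull of the sample does not detect. Treating multivariate mixtures would therefore require a different choice of window.

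\appendix

\section{Proof of Theorem~\ref{ThmFixed}}
\label{AppThmFixed}

We condition on $W$ throughout, and write $T = T_\tau$, $S = S_\tau - \thetastar$, and $P = \tau/n \le \frac14$. We first bound the probability that a fixed point lies in the symmetric difference $S \triangle T$. Since the estimator depends on $S$ only through integrals, we will not need a uniform deviation bound.

\subsection{Pointwise bound}

By Lemma~\ref{LemPrekopa}, the function $\Lambda := -\log(1-m)$ is even and convex, and $m$ is continuous and tends to 1 at infinity. Since $m(0) \le P/4$, the set $T$ is a symmetric convex body. On its boundary, $\Lambda$ equals $\Lambda_P := -\log(1-P) \in [P, \frac{4P}{3}]$. We also have $\Lambda(0) \le \frac43 m(0) \le \frac12 \Lambda_P$. Convexity along rays therefore gives
\begin{equation}
\label{EqnRays}
\begin{aligned}
\Lambda(t) & \le \left(1 - \frac s2\right) \Lambda_P, \qquad \text{if } \|t\|_T = 1-s \text{ and } 0 \le s \le 1, \\
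\Lambda(t) & \ge \left(1 + \frac s2\right) \Lambda_P, \qquad \text{if } \|t\|_T = 1+s \text{ and } s \ge 0.
\end{aligned}
\end{equation}

The count $N(\thetastar + t)$ is binomial with parameters $n$ and $m(t)$. If $m(t) \in \{0,1\}$, then $t \notin S \triangle T$, almost surely. Otherwise, the Chernoff bound gives $\mprob(t \in S \triangle T) \le \exp(-n G(\Lambda(t)))$, where
\begin{equation*}
G(y) := P \log\left(\frac{P}{1-e^{-y}}\right) + (1-P) \log\left(\frac{1-P}{e^{-y}}\right).
\end{equation*}
We have $G(\Lambda_P) = G'(\Lambda_P) = 0$ and $G''(y) = P e^{-y}/(1-e^{-y})^2 > 0$. For $y \le \frac32 \Lambda_P \le 2P$, this implies that $G''(y) \ge P e^{-1/2}/(2P)^2 \ge \frac{1}{8P}$. Hence, $G((1 \pm \frac s2) \Lambda_P) \ge \frac{Ps^2}{64}$ for $0 \le s \le 1$, and by convexity, $G((1+\frac s2) \Lambda_P) \ge \frac{Ps}{64}$ for $s \ge 1$. Since $G$ is monotone on either side of $\Lambda_P$, the bounds~\eqref{EqnRays} yield
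\begin{equation}
\label{EqnPointwise}
\mprob(t \in S \triangle T) \le \exp\left(-\frac{\tau}{64} \min\{s^2, s\}\right), \qquad \text{where } s = \big|\|t\|_T - 1\big|.
\end{equation}

\subsection{Integrated bound}

Define
\begin{equation*}
Z := \frac{1}{\vol(T)} \int_{S \triangle T} \left(1 + \|t\|_T^2\right) dt.
\end{equation*}
Using Minkowski's integral inequality, the bound~\eqref{EqnPointwise}, and the identity $\vol(rT) = r^d \vol(T)$, we have
\begin{equation*}
\left(\E[Z^q]\right)^{1/q} \le d \int_0^\infty (1+r^2) r^{d-1} \exp\left(-\frac{\tau}{64q} \min\left\{(r-1)^2, |r-1|\right\}\right) dr \precsim \sqrt{\frac q\tau}.
\end{equation*}
For the last step, the integral over $[0,2]$ is bounded by a Gaussian integral, and the integral over $[2, \infty)$ is at most $C\exp(-\frac{\tau}{128q})$, because $\tau \ge q$. By Markov's inequality, we conclude that
\begin{equation}
\label{EqnZ}
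Z \le C_1 \sqrt{\frac q\tau},
\end{equation}
with probability at least $1 - e^{-q}$.

\subsection{Conclusion of proof}

The statement~\eqref{EqnFixed} and the variable $Z$ are unaffected by linear changes of coordinates, so we may assume that the uniform distribution on $T$ has identity covariance. The support function of $T$ is then at least 1 in every direction, so $\Ball \subseteq T$. By John's theorem, there is a centered ellipsoid $E$ with $E \subseteq T \subseteq \sqrt d E$. The covariance matrix of the uniform distribution on $E$ is at most $d^{d/2}$ times that on $T$, so $T \subseteq C\Ball$.

Thus, $\|t\|_2 \precsim \|t\|_T$. Since $\int_T t \, dt = 0$, we obtain
\begin{equation*}
\left|\frac{\vol(S)}{\vol(T)} - 1\right| \le Z, \qquad \left\|\frac{1}{\vol(T)} \int_S t \, dt\right\|_2 \precsim Z, \qquad \left\|\frac{1}{\vol(T)} \int_S tt^T dt - I_d\right\|_{\mathrm{op}} \precsim Z.
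\end{equation*}
On the event~\eqref{EqnZ}, we have $Z \le C_1/A$. If $A$ is sufficiently large, it follows that $\vol(S) > 0$, and
\begin{equation*}
\|\thetahat_\tau - \thetastar\|_2 \le C_2 \sqrt{\frac q\tau}, \qquad \frac12 I_d \preceq \Mhat_\tau \preceq 2I_d,
\end{equation*}
where $C_2$ does not depend on $A$. Taking $A \ge \sqrt2 C_2$ ensures that $\thetastar \in \scriptE_\tau(q)$. Moreover, every $\theta \in \scriptE_\tau(q)$ satisfies $\|\theta - \thetastar\|_2 \le (\sqrt2 A + C_2) \sqrt{q/\tau} \le 3A\sqrt{q/\tau}$. Since $\Ball \subseteq T$, this proves the theorem.

\section{Proofs of additional theorems}

This appendix contains the proofs of the remaining theorems. The lemmas that they use are proved or stated in Appendices~\ref{AppTechnical} and~\ref{AppUseful}.

\subsection{Proof of Theorem~\ref{ThmLepski}}
\label{AppThmLepski}

Set $L = 8 \log n$ and $\bar q = 4 \log n$, so that $q_i \le \bar q$ for all $i \in \scriptJ$ when $n \ge n_0$. Let $K$ be the level set from Lemma~\ref{LemHellinger}, and define $m_K(t) := \mprob(\epsilon - t \notin K)$. We work on the intersection of two events:
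\begin{itemize}
\item[(i)] The errors $\epsilon_{n+1}, \dots, \epsilon_{2n}$ all lie in $K$.
\item[(ii)] The inclusions~\eqref{EqnFixed} hold for $(\tau_i, q_i)$, for every $i \in \scriptJ$ with $\tau_i \ge \max\{4\sigmastar, A^2 \bar q\}$.
\end{itemize}
By Lemma~\ref{LemLevel}, we have $m_K(0) \precsim n^{-4}$, so (i) fails with probability at most $\frac\delta8$. By Theorem~\ref{ThmFixed}, (ii) fails with probability at most
\begin{equation*}
\sum_{i \in \scriptJ} e^{-q_i} \le \frac\delta4 \sum_{k \in \mathbb{Z}} \frac{1}{(2+|k|)^2} \le \frac{5\delta}{16}.
\end{equation*}

Fix $j \in \scriptJ$ with $\tau_j \ge 4\sigmastar$. We may assume that $\tau_j \ge A^2 \bar q$. Otherwise, we replace $j$ by the smallest index with this property, which exists for $n \ge n_0$ and satisfies $\sqrt{\tau_j q_j} \precsim \log n$.

By (ii), all the ellipsoids with index $i \ge j$ contain $\thetastar$. Hence, $j_* \le j$, and $\thetahat$ lies in each of these ellipsoids. Denote $\Delta = \thetahat - \thetastar$ and $\lambda_i = \frac{1}{3A} \sqrt{\tau_i/q_i}$. The second inclusion in~\eqref{EqnFixed} gives $\lambda_i \Delta \in T_{\tau_i}$. Since $K$ is symmetric and convex, (i) implies that $W \subseteq K$, so
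\begin{equation}
\label{EqnGrid}
m_K(\lambda_i \Delta) \le m(\lambda_i \Delta) \le \frac{\tau_i}{n} = \frac{9A^2 q_i \lambda_i^2}{n}, \qquad j \le i \le J.
\end{equation}

We claim that condition~\eqref{EqnExit} holds with
\begin{equation*}
a = \frac{2\tau_j}{n\lambda_j} = \frac{6A\sqrt{\tau_j q_j}}{n}, \qquad b = \frac{72 A^2 \bar q}{n}.
\end{equation*}
By Lemma~\ref{LemPrekopa}, the function $-\log(1-m_K)$ is even and convex. In particular, the left-hand side of inequality~\eqref{EqnExit} equals $m_K(s\Delta)$ and is nondecreasing in $s \ge 0$. For $s \ge 1$, there are three cases:
\begin{enumerate}
\item Suppose $s \le \lambda_j$. Using convexity and the bounds $y \le -\log(1-y) \le 2y$ for $0 \le y \le \frac12$, we have
\begin{equation*}
m_K(s\Delta) \le 2m_K(0) + \frac{2s}{\lambda_j} m_K(\lambda_j \Delta) \le b + as.
\end{equation*}
\item Suppose $s > \lambda_j$, and $s \le \lambda_i$ for some $i > j$. For the smallest such $i$, we have $\lambda_{i-1} < s$, so inequality~\eqref{EqnGrid} gives
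\begin{equation*}
m_K(s\Delta) \le \frac{\tau_i}{n} = \frac{2\tau_{i-1}}{n} \le \frac{18A^2 \bar q s^2}{n} \le bs^2.
\end{equation*}
\item Otherwise, $s > \lambda_J$. Since $\tau_J > \frac n8$, we then have $bs^2 \ge 1$.
\end{enumerate}
This proves the claim. Finally, $a^2 \le 9A^2 \bar q/n \le b$, because $\tau_j \le \frac n4$, and $b \ge n^{-8} = e^{-L}$. Lemma~\ref{LemHellinger} now gives the desired bound.

\subsection{Proof of Theorem~\ref{ThmAdap}}
\label{AppThmAdap}

By Lemma~\ref{LemScale} and Markov's inequality, each of the bounds
\begin{equation*}
\sigmastar \precsim n^{\frac{d-1}{d+1}} \qquad \text{and} \qquad \sigmastar \le \frac{8V_n(f)}{\delta}
\end{equation*}
fails with probability at most $\frac\delta4$, for $n \ge n_0$. Suppose both bounds hold, together with the conclusion of Theorem~\ref{ThmLepski}.

For a sufficiently large integer constant $C_1$, the index $j = j_0 + C_1$ satisfies $\tau_j \ge 4\sigmastar$, and it lies in $\scriptJ$ when $n \ge n_0$. For this index, $\tau_j \precsim n^{\frac{d-1}{d+1}}$ and $q_j \precsim \log(1/\delta)$. Since $d \ge 2$, we also have $(\log n)^{d+5} \precsim n^{\frac{d-1}{2d+2}}$. This proves inequality~\eqref{EqnWorst}.

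Now let $j$ be the smallest index in $\scriptJ$ with $\tau_j \ge 4\sigmastar$. Then $\tau_j \le \max\{1, 8\sigmastar\} \le 64V_n(f)/\delta$ and $q_j \precsim \log(\frac{\log n}{\delta})$, which proves inequality~\eqref{EqnVertex}.

\subsection{Proof of Theorem~\ref{ThmLower}}
\label{AppThmLower}

\textbf{The polytopes:} Set $\zeta = v^{-1/(d-1)}$ and $\eta = v/n$. By the assumptions on $v$, we have
\begin{equation*}
\zeta \le \frac12, \qquad \eta \le \zeta^2, \qquad \eta \zeta^{d-1} = \frac1n.
\end{equation*}
Choose a maximal collection of unit vectors $u_1, \dots, u_k$ such that the $2k$ points $\pm u_j$ are at pairwise distance at least $\zeta$. Then $k \precsim v$, and every unit vector is within distance $\zeta$ of some $\pm u_j$. For $r \in [1, 1+\eta]^k$, define
\begin{equation*}
Q_r := \left\{x: |u_j^T x| \le r_j, \quad \forall 1 \le j \le k\right\}.
\end{equation*}
Clearly, $\Ball \subseteq Q_r$. If $x \in Q_r$, then $(1 - \frac{\zeta^2}{2}) \|x\|_2 \le 1+\eta$, so $\|x\|_2 \le 1 + 2\zeta^2 \le 2$. Consequently, for any unit vector $u$,
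\begin{equation}
\label{EqnLocal}
x \in Q_r \text{ and } u^T x \ge 1 \quad \Longrightarrow \quad \|x-u\|_2^2 \le \|x\|_2^2 - 1 \le (3\zeta)^2.
\end{equation}
This has three consequences:
\begin{itemize}
\item[(a)] By a packing argument, each $x \in Q_r$ satisfies $|u_j^T x| \ge 1$ for at most $7^d$ indices $j$.
\item[(b)] Changing one coordinate of $r$ changes $\vol(Q_r)$ by at most $C\eta\zeta^{d-1} = C/n$. Hence, it changes $\vol(Q_r)^{2n}$ by at most a constant factor.
\item[(c)] Each facet of $Q_r$ lies within distance $3\zeta$ of its outer unit normal, so it meets at most $13^d$ other facets and has a bounded number of faces. Hence, the barycentric subdivision of $Q_r$ consists of at most $Cv$ simplices of dimension $d$.
\end{itemize}

Let $f$ be the uniform density on $Q_r$. A vertex of the convex hull of a sample from $f$ is also a vertex of the convex hull of the sample points in its own simplex. Conditioning on the number of points in each simplex, and using (c) and Lemma~\ref{LemSimplex}, we obtain $V_n(f) \precsim v (\log n)^{d-1}$. Furthermore, every line passing within distance $\frac12$ of the origin meets $Q_r$ in a segment of length at least 1, so
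\begin{equation}
\label{EqnUnifHell}
h_f^2(t) = \frac{\vol(Q_r \setminus (Q_r + t))}{\vol(Q_r)} \ge c \min\{\|t\|_2, 1\}.
\end{equation}
It therefore suffices to prove the lower bound on the Euclidean error.

\textbf{The prior:} We draw $r$ from the density
\begin{equation*}
\pi(r) \propto \vol(Q_r)^{2n} \prod_{j=1}^k (1+\eta-r_j)^3, \qquad r \in [1, 1+\eta]^k.
\end{equation*}
By (b), the conditional density of $r_j$ given the other coordinates is at most $C\eta^{-4}(1+\eta-r_j)^3$. Hence,
\begin{equation}
\label{EqnPriorMoment}
\E\left[(1+\eta-r_j)^{-2}\right] \precsim \eta^{-2}.
\end{equation}
For $t \in \real$, let $p_t$ be the marginal density of $(x_1, \dots, x_{2n})$ when $\thetastar = te_1$ and the errors are uniform on $Q_r$. Denoting $s_j(t) = \max_i |u_j^T (x_i - te_1)|$, we have
\begin{equation*}
p_t(x_1, \dots, x_{2n}) = \int \frac{\pi(r)}{\vol(Q_r)^{2n}} \prod_{j=1}^k 1\{r_j \ge s_j(t)\} \, dr \; \propto \; \prod_{j=1}^k \big(1 + \eta - \max\{1, s_j(t)\}\big)_+^4,
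\end{equation*}
where the constant of proportionality does not depend on $t$.

\textbf{The Fisher information:} The function $\sqrt{p_0}$ is Lipschitz with compact support, and $p_t$ is a translate of $p_0$. By the fundamental theorem of calculus and the Cauchy--Schwarz inequality,
\begin{equation}
\label{EqnFisher}
\int \left(\sqrt{p_t} - \sqrt{p_0}\right)^2 \le \frac{t^2 \mathcal{I}}{4}, \qquad \text{where } \mathcal{I} := \E_{p_0}\left[\left(\frac{\partial}{\partial t} \log p_t \Big|_{t=0}\right)^2\right].
\end{equation}
Write $s_j = s_j(0)$. Almost surely, $s_j \neq 1$, and the maximum defining $s_j$ is attained at a unique index $i(j)$. The score in equation~\eqref{EqnFisher} is then equal to $\sum_{i=1}^{2n} \xi_i$, where
\begin{equation*}
\xi_i := 4 \sum_{j: \; i(j) = i, \; s_j > 1} \frac{\sign(u_j^T x_i) \cdot u_j^T e_1}{1+\eta-s_j}.
\end{equation*}
By (a), each $\xi_i$ has at most $7^d$ terms. Under the joint law of $r$ and the data, we have $s_j \le r_j$, so inequality~\eqref{EqnPriorMoment} gives
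\begin{equation*}
\sum_{i=1}^{2n} \E[\xi_i^2] \le 16 \cdot 7^d \sum_{j=1}^k \E\left[(1+\eta-r_j)^{-2}\right] \precsim \frac{v}{\eta^2} = \frac{n^2}{v}.
\end{equation*}
Replacing a single $x_i$ by $-x_i$ preserves $p_0$, as well as every $s_j$ and $i(j)$. It changes the sign of $\xi_i$ and leaves $\xi_{i'}$ unchanged for $i' \neq i$. Hence, $\E[\xi_i \xi_{i'}] = 0$, and $\mathcal{I} \precsim n^2/v$.

\textbf{Conclusion:} Take $t = c_1 \sqrt v/n$, for a sufficiently small constant $c_1$. By inequality~\eqref{EqnFisher}, the total variation distance between $p_0$ and $p_t$ is at most $t\sqrt{\mathcal{I}}/2 \le \frac13$. The events $\{\|\widetilde\theta\|_2 < \frac t2\}$ and $\{\|\widetilde\theta - te_1\|_2 < \frac t2\}$ are disjoint, so for one of the choices $\thetastar \in \{0, te_1\}$, we have $\|\widetilde\theta - \thetastar\|_2 \ge \frac t2$ with probability at least $\frac13$. This probability is an average over $r$, so the same bound holds for some fixed $r$.

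\section{Proofs of technical lemmas}
\label{AppTechnical}

Both lemmas are unaffected by linear changes of coordinates. We therefore use the coordinates and notation of Lemma~\ref{LemLevel}, so that $f = f(0) e^{-\phi}$ and $K_r = \{\phi \le r\}$.

\subsection{Proof of Lemma~\ref{LemHellinger}}
\label{AppLemHellinger}

Here, $K = K_L$, so $\Ball \subseteq K \subseteq L\sqrt d \, \Ball$. Since $h_f^2 \le 1$, we may assume that $b \le \frac{1}{16}$. We may also assume that $\Delta \neq 0$. Define the depth of a point in the direction $\Delta$ by
\begin{equation*}
\rho(x) := \max\{s \ge 0: x + s\Delta \in K \text{ and } x - s\Delta \in K\}, \qquad x \in K,
\end{equation*}
and set $\rho(x) = 0$ for $x \notin K$. By condition~\eqref{EqnExit}, symmetry, and the convexity of $K$, we have
\begin{equation}
\label{EqnDepth}
\mprob(\rho(\epsilon) < s) \le 2as + 2bs^2, \qquad \forall s \ge 1.
\end{equation}
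For $s = \frac{1}{4\sqrt b}$, the right-hand side is less than 1. Hence, $K$ contains a segment of length $2s\|\Delta\|_2$, and
\begin{equation}
\label{EqnDeltaSize}
\|\Delta\|_2 \precsim L\sqrt b.
\end{equation}

We now decompose $\real^d$ into lines parallel to $\Delta$. Let $\Pi$ be the orthogonal projection onto $\Delta^\perp$. For $z \in \Delta^\perp$, define $g_z(y) = f(z + y\Delta)$, so that
\begin{equation}
\label{EqnFibers}
2h_f^2(\Delta) = \|\Delta\|_2 \int_{\Delta^\perp} H(z) \, dz, \qquad \text{where } H(z) := \int_\real \left(\sqrt{g_z(y+1)} - \sqrt{g_z(y)}\right)^2 dy.
\end{equation}
The integrand of $H(z)$ is at most $|g_z(y+1) - g_z(y)|$. Since $g_z$ is unimodal, its total variation on any interval is at most twice its supremum there. Thus, for any interval $I$, bounded or not,
\begin{equation}
\label{EqnVariation}
\int_I \left(\sqrt{g_z(y+1)} - \sqrt{g_z(y)}\right)^2 dy \le 2 \sup_{y \in I + [0,1]} g_z(y).
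\end{equation}
For $z \in \Pi K$, let $w(z)$ be the length of the interval $\{y: z + y\Delta \in K\}$. We bound the contributions of three types of lines to equation~\eqref{EqnFibers}.

\textbf{Lines that miss $K$:} If $z \notin \Pi K_k$, then $\sup_y g_z(y) \le f(0)e^{-k}$. By inequality~\eqref{EqnVariation}, these lines contribute at most
\begin{equation*}
2\|\Delta\|_2 \sum_{k \ge \lfloor L \rfloor} f(0) e^{-k} \vol_{d-1}(\Pi K_{k+1}) \precsim \|\Delta\|_2 e^{-L/2} \precsim Lb,
\end{equation*}
where we have used inequality~\eqref{EqnDeltaSize} and the assumption $b \ge e^{-L}$.

\textbf{Lines with $w(z) < 5L^3$:} Let $\gamma = 5L^3 \|\Delta\|_2$. If $\gamma < 1$, then $K \supseteq (1-\gamma)K + \gamma\Ball$, so $w(z) \ge 10L^3$ for all $z \in (1-\gamma) \Pi K$. The lines under consideration therefore correspond to a set of $(d-1)$-dimensional volume at most $(d-1) \gamma \vol_{d-1}(\Pi K)$, and this bound holds trivially if $\gamma \ge 1$. Since $H(z) \le 2f(0)$, their contribution is at most
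\begin{equation*}
C \|\Delta\|_2 \cdot \gamma L^{d-1} \precsim L^{d+2} \|\Delta\|_2^2 \precsim L^{d+4} b.
\end{equation*}

\textbf{Lines with $w(z) \ge 5L^3$:} Fix such a line, and regard $g = g_z$, $\phi$, and $\rho$ as functions of $y$. Let $[\alpha, \beta]$ be the interval on which the line lies in $K$, so that $0 \le \phi \le L$ on this interval. Set $s_0 = L^2$.

First consider $y \in (\alpha + s_0, \beta - s_0)$, and write $\rho = \rho(y) > s_0$. By convexity,
\begin{equation*}
-\frac L\rho \le \frac{\phi(y) - \phi(y-\rho)}{\rho} \le \phi(y+1) - \phi(y) \le \frac{\phi(y+\rho) - \phi(y)}{\rho} \le \frac L\rho.
\end{equation*}
Since $L/\rho \le 1$, it follows that
\begin{equation}
\label{EqnBulk}
\left(\sqrt{g(y+1)} - \sqrt{g(y)}\right)^2 \le \frac{L^2}{\rho(y)^2} \, g(y).
\end{equation}

By inequality~\eqref{EqnVariation}, the integral over the remaining values of $y$ is at most
\begin{equation}
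\label{EqnEdges}
2 \sup_{y \le \alpha + 2s_0} g(y) + 2 \sup_{y \ge \beta - 2s_0} g(y).
\end{equation}
The second supremum may be restricted to $[\beta - 2s_0, \beta]$, because $g$ is smaller outside $[\alpha, \beta]$ than inside. Take $y_0 \in [\beta - 2s_0, \beta]$ and $y \in [\beta - 3s_0, \beta - 2s_0]$. Then $y = (1-\kappa) y_0 + \kappa\alpha$, where
\begin{equation*}
0 \le \kappa \le \frac{3s_0}{w(z) - 2s_0} \le \frac1L.
\end{equation*}
Hence, $\phi(y) \le \phi(y_0) + \kappa L \le \phi(y_0) + 1$, or equivalently, $g(y_0) \le e \cdot g(y)$. Averaging over $y$ gives
\begin{equation*}
\sup_{y \ge \beta - 2s_0} g(y) \le \frac{e}{s_0} \int_{\beta - 3s_0}^{\beta - 2s_0} g(y) \, dy,
\end{equation*}
and the first supremum in expression~\eqref{EqnEdges} is bounded in the same way. The two intervals of integration are disjoint and are contained in $\{\rho < 4s_0\}$.

Combining these bounds with inequality~\eqref{EqnBulk} and integrating over $z$, we see that lines of the third type contribute at most
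\begin{equation*}
\frac{2e}{s_0} \, \mprob(\rho(\epsilon) < 4s_0) + L^2 \, \E\left[\frac{1\{\rho(\epsilon) > s_0\}}{\rho(\epsilon)^2}\right].
\end{equation*}
By inequality~\eqref{EqnDepth}, the first term is at most $C(a + L^2 b)$. The second term is at most
\begin{align*}
L^2 \int_{s_0}^\infty \frac{2}{s^3} \, \mprob(\rho(\epsilon) < s) \, ds & \le \frac{4L^2 a}{s_0} + 2L^2 \int_1^\infty \frac{\min\{1, 2bs^2\}}{s^3} \, ds \\
& \precsim a + L^2 b \left(1 + \log\frac1b\right) \precsim a + L^3 b.
\end{align*}
Adding the contributions of the three types of lines proves the lemma.

\subsection{Proof of Lemma~\ref{LemScale}}
\label{AppLemScale}

We may assume that $\thetastar = 0$. Let $\mu = \mprob(\epsilon \notin \Khat \mid \Khat)$. If both $\epsilon$ and $-\epsilon$ lie in $\Khat$, then $\epsilon \in W$. By symmetry, we therefore have $\sigmastar \le 2n\mu$. Almost surely, $\epsilon \notin \Khat$ exactly when $\epsilon$ is a vertex of $\conv\{\epsilon, \epsilon_{n+1}, \dots, \epsilon_{2n}\}$. By exchangeability, $\E[\mu] = V_n(f)/(n+1)$, which proves the first claim.

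For the second claim, let $u = n^{-2/(d+1)}$, so that $nu = u^{-(d-1)/2} = n^{\frac{d-1}{d+1}}$. For $k \ge 0$, define the shell $D_k = \{k \le \phi < k+1\}$, which is contained in the ball of radius $R_k = (k+1)\sqrt d$. By Lemma~\ref{LemBracket} and scaling, the compact convex subsets of $R_k\Ball$ are covered by brackets of volume at most $ue^{k/2}$, where the logarithm of the number of brackets is at most
\begin{equation*}
C \left(\frac{R_k^d}{u e^{k/2}}\right)^{\frac{d-1}{2}}.
\end{equation*}
For all large $k$, a single bracket suffices. Let $\mathcal{U}$ be the collection of all sets $\bigcup_k (U_k \cap D_k)$, where $U_k$ is the upper set of a bracket at level $k$. Summing over $k$ gives $\log |\mathcal{U}| \le C_1 nu$.

Choose at each level a bracket containing $\Khat \cap R_k\Ball$. The resulting set $U \in \mathcal{U}$ almost surely contains $\epsilon_{n+1}, \dots, \epsilon_{2n}$, and
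\begin{equation*}
\int_{U \setminus \Khat} f \le \sum_{k \ge 0} f(0) e^{-k} \cdot ue^{k/2} \le C_2 u.
\end{equation*}
If $\mu > (C_1 + C_2 + 1)u$, then some member of $\mathcal{U}$ contains all $n$ points, although its complement has probability greater than $(C_1+1)u$. By a union bound, this happens with probability at most $|\mathcal{U}| e^{-(C_1+1)nu} \le e^{-nu}$, which proves the second claim.

\section{Additional useful lemmas}
\label{AppUseful}

We first record some elementary properties of the level sets of a log-concave density.

\begin{lemma}
\label{LemLevel}
Let $f \in \scriptF_d$, write $f = f(0)e^{-\phi}$, and let $K_r = \{x: \phi(x) \le r\}$. After a linear change of coordinates, we have $f(0) \precsim 1$, and
\begin{equation*}
\Ball \subseteq K_r \subseteq r\sqrt d \, \Ball, \qquad \mprob(\epsilon \notin K_r) \precsim e^{-r/2}, \qquad \forall r \ge 1.
\end{equation*}
\end{lemma}

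\begin{proof}
The function $\phi$ is even, convex, lower semicontinuous, and nonnegative, and it is continuous near the origin, with $\phi(0) = 0$. Since $f(0) \vol(K_1) \le e$, the set $K_1$ is a symmetric convex body. By John's theorem, we may choose coordinates in which $\Ball \subseteq K_1 \subseteq \sqrt d \, \Ball$, and then $f(0) \le e/\vol(\Ball)$. Convexity gives $K_r \subseteq rK_1$ for $r \ge 1$. Finally,
\begin{equation*}
\mprob(\epsilon \notin K_r) \le \sum_{k \ge \lfloor r \rfloor} f(0) e^{-k} \vol(K_{k+1}) \le \sum_{k \ge \lfloor r \rfloor} e^{1-k} (k+1)^d \precsim e^{-r/2}. \qedhere
\end{equation*}
\end{proof}

The remaining lemmas are known results. In the first, log-concavity is Pr\'ekopa's theorem, and the other properties are standard facts about convolutions.

\begin{lemma}[Pr\'ekopa~\cite{Pre73}]
\label{LemPrekopa}
If $f \in \scriptF_d$ and $K$ is a symmetric convex body, the function $t \mapsto \mprob(\epsilon - t \in K)$ is log-concave, even, and continuous, and it tends to 0 as $\|t\|_2 \to \infty$.
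\end{lemma}

\begin{lemma}[Bronshtein~\cite{Bro76}; see also Dudley~\cite{Dud99}]
\label{LemBracket}
Let $d \ge 2$ and $u > 0$. There is a collection of at most $\exp(Cu^{-(d-1)/2})$ pairs of Borel sets $U^- \subseteq U \subseteq \Ball$, with $\vol(U \setminus U^-) \le u$, such that every compact convex set $K \subseteq \Ball$ satisfies $U^- \subseteq K \subseteq U$ for one of the pairs.
\end{lemma}

\begin{lemma}[B\'ar\'any and Buchta~\cite{BarBuc93}]
\label{LemSimplex}
The expected number of vertices of the convex hull of $k \ge 1$ independent uniform points in a $d$-dimensional simplex is at most $C(\log(k+1))^{d-1}$.
\end{lemma}

\end{document}
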